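# A provably convergent evolutionary algorithm for hard quantum control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical tests on two gates have indicated that differential evolution escapes traps that defeat greedy pulse optimization. We give an evolutionary algorithm with a proof of success for every controllable finite-dimensional system, every target gate and every duration above the controllability time. From any bounded starting pulse it reaches error $\epsilon$ in $O(\log(1/\epsilon))$ expected fitness evaluations, independently of the number $K$ of time bins. We also show that a fixed controllable qutrit has true traps at arbitrarily long durations. When initialized at random around such a trap, small-step greedy search and differential evolution, both with bounded amplitudes, need exponentially many evaluations in $K$.

## I. Introduction

Quantum control realizes a gate by shaping external fields over a duration $T$, usually in $K$ time bins. The fields are found by optimization. Greedy (local) methods are the common choice, encouraged by the conjecture that controllable systems have no traps, that is, no local optima that fail to be global [1].

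Zahedinejad, Schirmer and Sanders [2] studied a qutrit phase gate and a controlled-NOT (CNOT) gate with small $T$ and $K$. No greedy run reached infidelity $10^{-4}$, whereas differential evolution (DE) [3] did so in 72.5% and 15% of runs, respectively. Refined versions of DE followed [4], again supported by numerical evidence.

Existing guarantees are narrower. Gradient methods have been analyzed under an assumption of local surjectivity [5]. An iterative Lyapunov method converges for controllable systems at large $T$ [6], and polynomial optimization gives global solutions of approximated problems [7], but both use a model of the dynamics. An evolution strategy is known to converge geometrically near the optimum of the second-harmonic yield [8].

The traps themselves are only partly understood. A qubit has none at large $T$ [9]. Larger systems have points that imitate traps to a finite order [10]. The strict local optima of de Fouquieres and Schirmer [11], on which the qutrit example of Ref. [2] rests, use a level splitting $\pi/T$, so the Hamiltonian changes with the duration.

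We prove three results. First, a simple evolution strategy that sees only fitness values converges for every controllable system. Second, true traps survive at all long durations for one fixed Hamiltonian with a single unconstrained control. Third, around these traps our algorithm is exponentially faster than DE as well as greedy search. To our knowledge all three are new. The work is analytical, and we report no simulations.

## II. Quantum control

### A. Quantum control Hamiltonian

An $N$-level system driven by a bounded pulse $u=(u_1,\dots,u_L)$ has Hamiltonian

$$H(t)=A+\sum_{\ell=1}^L u_\ell(t)B_\ell \tag{1}$$

and propagator $U_u(t)$. The global phase may be *counted* or *ignored*. In the first case $\mathfrak g$ denotes the Hermitian matrices. In the second it denotes the traceless ones, $A$ and $B_\ell$ are replaced by their traceless parts, and unitaries that differ by a phase are identified. We write $\langle X,Y\rangle=\operatorname{Tr}XY$, use the Frobenius norm $\|\cdot\|$, and set $b=\sum_\ell\|B_\ell\|$.

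The system is *controllable* if $i\mathfrak g$ is the smallest Lie algebra that contains all $iB_\ell$ and is invariant under commutation with $iA$. With the phase ignored, this is the usual rank condition. The *controllability time* $T_c$ is the infimum of the durations at which every gate can be realized. It is finite [11].

A pulse is *regular* if the operators $B_\ell(t)=U_u(t)^\dagger B_\ell U_u(t)$, $0\le t\le T$, span $\mathfrak g$.

### B. Fitness functional

For a target $V$, the fidelity $\mathscr F$ is $\operatorname{Re}\operatorname{Tr}[V^\dagger U_u(T)]/N$ if the phase is counted and $|\operatorname{Tr}[V^\dagger U_u(T)]|/N$ otherwise. Our algorithm uses the geodesic error

$$D(u)=d(U_u(T),V),\qquad d(U,V)=\min\{\|Y\|:Y\in\mathfrak g,\ V=Ue^{-iY}\},$$

which is computed from the eigenphases of $V^\dagger U$. The metric $d$ is invariant under left and right multiplication, and

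$$D\le\pi\sqrt N,\quad 1-\mathscr F\le\frac{D^2}{2N},\quad d(U,V)\le\frac\pi2\|U-V\|,\quad d(e^{-iX},e^{-iY})\le\|X-Y\|. \tag{2}$$

The first three bounds follow eigenvalue by eigenvalue. The last holds because the derivative of $X\mapsto e^{-iX}$ has norm at most one.

## III. Criteria to evaluate algorithm performance

We count the fitness evaluations needed to reach $D\le\epsilon$, including those spent on restarts. By Eq. (2), the infidelity threshold $10^{-4}$ of Ref. [2] is met for $\epsilon=10^{-2}\sqrt{2N}$.

We measure a change $v$ of the pulse by its amplitude $\|v\|_\infty$ or by its accumulated area,

$$|v|_*=\max_{\ell,t}\Big|\int_0^t v_\ell(s)\,ds\Big|.$$

The area is what affects the dynamics. Integrating $\frac{d}{dt}(U_{u'}^\dagger U_u)=-i\sum_\ell(u_\ell-u'_\ell)U_{u'}^\dagger B_\ell U_u$ by parts gives

$$\max_t\|U_u(t)-U_{u'}(t)\|\le C\,|u-u'|_* , \tag{3}$$

where $C$ depends only on the system, the duration and a bound on the amplitudes.

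## IV. Methods

### A. Coarse-grained evolution strategy

Divide $[0,T]$ into $n$ equal *cells*. For binned pulses we take $K$ to be any multiple of $n$. Given a starting pulse $u_{\rm in}$ and parameters $\sigma,\eta>0$, a run proceeds as follows.

1. **Scrambling.** Set $u_0=u_{\rm in}+\xi$, without selection. On each cell and channel, $\xi$ is an independent constant drawn uniformly from $[-\sigma,\sigma]$.
2. **Mutation.** Set $u'=u_k+(\eta\sqrt n/T)\,D(u_k)\,\zeta$. On each cell and channel, $\zeta$ is a fresh random sign.
3. **Selection.** Set $u_{k+1}=u'$ if $D(u')<D(u_k)$, and $u_{k+1}=u_k$ otherwise. Return to step 2.

Steps 2 and 3 form a $(1+1)$ evolution strategy with step size proportional to the error, a classical scheme [12]. Random pulse components are also used to escape traps in the dressed chopped-random-basis method [13]. The feature we need is that the correlation time $T/n$ of the mutations does not shrink as $K$ grows.

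### B. Greedy search and differential evolution

For comparison we consider methods that minimize a cost $f$ over $K$-bin pulses subject to a cap $\|u\|_\infty\le M$.

A *greedy method with step $h$* is any iteration that respects the cap, never increases $f$, and changes the pulse by at most $h$ in $|\cdot|_*$ per step. It may use derivatives of any order.

DE is as in Ref. [2]. Three members of the population form a donor $x_1+\mu(x_2-x_3)$, with $\mu\in[0,2]$. Each bin of a parent is independently replaced by the donor's bin with probability $c_{\rm r}$. The resulting trial replaces the parent if it has lower cost. Trials that violate the cap are discarded. The population size is arbitrary, and $\mu$ and $c_{\rm r}$ may be adapted before each trial.

## V. Two quantum-control cases

### A. Qutrit phase gate

We take

$$A=\begin{pmatrix}1&0&0\\0&1&0\\0&0&2\end{pmatrix},\quad B^{(1)}=\begin{pmatrix}2&1&0\\1&2&1\\0&1&1\end{pmatrix},\quad B^{(2)}=\begin{pmatrix}\sqrt5&0&1\\0&0&2\\1&2&3\sqrt5\end{pmatrix}. \tag{4}$$

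The single control $B=B^{(1)}$, with the phase counted, gives the qutrit of Ref. [2] with the term $\pi/T$ removed from its drift. We use $B=B^{(2)}$ with the phase ignored, to show that the traps are not an artifact of the global phase.

Both systems are controllable. The commutators $[A,B]$ and $[A,[A,B]]$ generate an $\mathfrak{su}(2)$ acting on the third level and the state to which $B$ couples it. That state is not an eigenvector of the upper $2\times2$ block of $B$, so $B$ also couples it to the remaining orthogonal state. Commutators with the $\mathfrak{su}(2)$ then give all couplings to this remaining state, and hence $\mathfrak{su}(3)$. Finally, $\operatorname{Tr}B^{(1)}\ne0$ supplies the global phase.

### B. CNOT gate

The second system of Ref. [2] has a $Z\otimes Z$ drift and $X$, $Y$ controls on each qubit. The controls generate all local rotations. A commutator with the drift gives a two-body term, whose local rotations span all two-body terms. The system is therefore controllable with the phase ignored.

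## VI. Results

Let $\wp_k(\epsilon)$ be the probability that $D(u_k)\le\epsilon$ and that every pulse evaluated so far is within $2\sigma$ of $u_{\rm in}$ in amplitude.

**Theorem 1 (convergence).** *Fix a controllable system and $M_0>0$. The following bounds hold for every starting pulse with $\|u_{\rm in}\|_\infty\le M_0$. The constants are independent of $u_{\rm in}$, $K$, $k$ and $\epsilon$.*

*(a) Suppose that a regular pulse realizes $V$ in time $T$. This is so for every $V$ if $T>T_c$. For any $T>0$, it is so for almost every $V$ that some binned pulse realizes. Then there are $n$ and $\sigma,\eta_0,c,\wp>0$ such that, for $\eta\le\eta_0$,*

$$\wp_k(\epsilon)\ge\wp-\frac{\pi\sqrt N}{\epsilon}\,e^{-c\eta k}.$$

*(b) For every $\sigma>0$ there are an integer $m$ and $\eta_0,c>0$ such that, for all $T\ge1$, all $V$, $n=m\lfloor T\rfloor$ and $\eta\le\eta_0$,*

$$\wp_k(\epsilon)\ge1-4e^{-c\sqrt T}-\frac{\pi\sqrt N}{\epsilon}\,e^{-c\eta k}.$$

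Part (a) covers time-constrained problems. Restarting after every $O(\log(1/\epsilon))$ steps solves them at expected cost $O(\log(1/\epsilon))$. Part (b) says that at long durations a single run succeeds with probability close to one, however weak the scrambling and even if it starts in a trap. Both parts apply to the qutrit and CNOT systems. The proof is in Appendix A.

**Theorem 2 (persistent traps).** *Take either system in Eq. (4), and let the cost $f$ be $3(1-\mathscr F)$ or $D^2/2$. There is $\kappa\in(0,1]$ with the following property. For any $T>0$, put $a=\kappa/(1+T)$. Then there are a target $V$, diagonal in the eigenbasis of $A+aB$, and $r_*,c_1,c_2>0$ such that*

$$c_1\,\mathcal N(v)^2\le f(a+v)-f(a)\le c_2\,\mathcal N(v)^2\quad\text{whenever }|v|_*\le r_* . \tag{5}$$

*Here $\mathcal N(v)^2=\theta(T)^2+\int_0^T\theta^2dt$ and $\theta(t)=\int_0^tv$. The infidelity of the constant pulse $a$ exceeds $0.06$ for $B^{(1)}$ and $0.005$ for $B^{(2)}$.*

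Since $|v|_*\le\|v\|_1$, the constant pulse is a strict local optimum in every $L^p$ norm and for every $K$. For $T>T_c$ the target can be realized exactly, so this optimum is a true trap. Controllability, long duration and unconstrained fields together therefore do not exclude traps. The proof is in Appendix B.

As in Ref. [2], we now draw initial pulses by adding independent noise, uniform on $[-1,1]$, to each bin of the trap.

**Theorem 3 (failure of greedy search and DE).** *Fix a problem from Theorem 2 and a cap $M\ge2$. There is $c>0$, independent of $K$, such that each of the following finds an admissible pulse with $f<f(a)$ with probability at most $2Qe^{-cK}$:*

*(i) $Q$ runs, of any length, of a greedy method with step $r_*/2$;*

*(ii) DE with $Q$ pulses generated in total, counting the initial population.*

To compare the methods, take $f=D^2/2$, any $T>T_c$, and the same distribution of initial pulses. Take the cap $M=2+2\sigma$, with $\sigma$ from Theorem 1(a) for $M_0=2$. For large $T$, part (b) allows $M=3$. The cost of reaching any $\epsilon<D(a)$ with probability $1/2$ is then as follows.

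| Method | Cost |
|---|---|
| Greedy search with step $r_*/2$ | at least $e^{cK}/4$ runs |
| Differential evolution | at least $e^{cK}/4$ pulses |
| Coarse-grained evolution strategy | $O(\log(1/\epsilon))$ pulses, independent of $K$ |

## VII. Discussion

The separation has a simple cause. Independent noise in $K$ bins accumulates an area of order $K^{-1/2}$. By Eq. (3), a population that looks diverse bin by bin therefore produces almost identical dynamics, and bin-by-bin crossover does not repair this. Mutations on cells of fixed width keep a finite effect at any resolution. DE was known to lack guaranteed convergence on certain test functions [14]. Theorem 3 gives an exponential lower bound on a gate-synthesis problem.

The trap arises from two transitions of almost equal frequency whose contributions to the Hessian cancel at leading order. The weak constant field splits them by an amount of order $\kappa/T$. A pulse of length $T$ cannot resolve this splitting, and the remaining term has a definite sign. The control thus supplies the small splitting that Ref. [11] placed in the drift. Our Hamiltonians are not generic, so Theorem 2 does not settle the disputed claim that almost all systems are trap free [15].

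The results have limits. The constants in Theorem 1 depend on the system and may deteriorate quickly with $N$. Close to $T_c$, the probability $\wp$ may be very small and $n$ large. We therefore make no claim about the settings $K=10$ and $K=4$ tabulated in Ref. [2]. Theorem 3 concerns fine grids and initialization around the trap. It does not cover line searches that make long jumps, or DE restricted to a coarse grid.

## VIII. Conclusion

The observation that evolutionary search overcomes traps in two gate problems extends to a theorem for all controllable systems, with geometric convergence and an evaluation count independent of the time resolution. Longer pulses cannot replace such a guarantee, since a fixed qutrit has traps at every duration above its controllability time. Around those traps, the coarse-grained strategy is exponentially faster than differential evolution.

## Appendix A: Evolution strategy

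The existence of regular pulses is a standard kind of fact [16], and we include a short proof. The plan of showing that the iterates stay where the Jacobian is well conditioned is borrowed from the analysis of overparametrized networks and circuits [17].

Let $\bar B_{j\ell}$ be the average of $B_\ell(t)$ over cell $j$, and define

$$\lambda(u)=\min_{Y\in\mathfrak g,\ \|Y\|=1}\ \frac1n\sum_{j,\ell}\langle Y,\bar B_{j\ell}\rangle^2\ \le\ b^2. \tag{A1}$$

### 1. Regular pulses

**Lemma 1.** *A controllable system has a regular pulse of any positive duration.*

*Proof.* Suppose a pulse has been built up to time $t_0$, and $0\ne Y\in\mathfrak g$ is orthogonal to all $B_\ell(t)$ with $t\le t_0$. If no short piecewise-constant continuation enlarges their span, then $Y'=U(t_0)YU(t_0)^\dagger$ is orthogonal to

$$e^{it_1H_1}\cdots e^{it_jH_j}B_\ell\, e^{-it_jH_j}\cdots e^{-it_1H_1}$$

for all $j$, all small $t_i\ge0$ and all constant $H_i$ of the form (1). Differentiating once in each $t_i$ shows that $Y'$ is orthogonal to all nested commutators of the Hamiltonians with $B_\ell$. These span $\mathfrak g$, a contradiction. Hence at most $\dim\mathfrak g$ arbitrarily short continuations give a regular pulse, and any extension of it is regular. ∎

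Let $w$ be a regular pulse, and let $\xi^*$ consist of the cell averages of $w-u_{\rm in}$. Then $u_{\rm in}+\xi^*-w$ has zero integral on each cell. Hence, for $r\le1$,

$$\|u-u_{\rm in}-\xi^*\|_\infty\le r\ \Longrightarrow\ |u-w|_*=O(r+1/n),\quad\lambda(u)\ge\lambda_w-O(r+1/n). \tag{A2}$$

Here $\lambda_w>0$ is the minimum over unit $Y$ of the time average of $\sum_\ell\langle Y,B_\ell(t)\rangle^2$ along $w$. The second bound uses Eq. (3) and the Lipschitz continuity of $B_\ell(t)$. Both bounds are uniform in $u_{\rm in}$.

### 2. Mutation and selection

Write $D_k=D(u_k)$. We may assume $D_0>0$.

**Lemma 2.** *Suppose $\lambda(u)\ge\gamma>0$ whenever $\|u-u_0\|_\infty\le r$, and let $\eta\le\sqrt\gamma/(2000\sqrt N b^2)$. There is an event $\mathcal E$, on which all evaluated pulses stay within $r$ of $u_0$, such that*

$$\Pr[\text{not }\mathcal E]\le\exp\Big(1-\frac{r\sqrt\gamma\,T}{128\sqrt n\,D_0}\Big),\qquad\Pr[\mathcal E,\ D_k>\epsilon]\le\frac{D_0}{\epsilon}e^{-\eta\sqrt\gamma\,k/64}. \tag{A3}$$

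*Proof.* Consider one mutation $u\to u'$ with $\lambda(u)\ge\gamma$ and $D=D(u)>0$. Put $h=\eta D$, so that $hb\le1$, and

$$Z=n^{-1/2}\sum_{j,\ell}\zeta_{j\ell}\bar B_{j\ell},\qquad\mathbb E\|Z\|^2\le b^2 .$$

In the interaction picture, $W=U_u(T)^\dagger U_{u'}(T)$ is a product $W_n\cdots W_1$ of independent unitaries, one per cell. Each has the form $W_j=1-iZ_j+R_j$, where

$$\mathbb EZ_j=0,\quad\sum_jZ_j=hZ,\quad\|Z_j\|\le\frac{hb}{\sqrt n},\quad\|R_j\|\le\frac{h^2b^2}{2n}.$$

Let $\Pi_j=W_j\cdots W_1$. Its increments are $(-iZ_j+R_j)\Pi_{j-1}$, and the terms $Z_j\Pi_{j-1}$ are martingale differences. The root-mean-square norm of $\Pi_j-1$ is therefore at most $hb+h^2b^2/2\le3hb/2$. Apply the same argument to

$$W-1+ihZ=-i\sum_jZ_j(\Pi_{j-1}-1)+\sum_jR_j\Pi_{j-1}.$$

It gives root-mean-square norm at most $2h^2b^2$. Since $\|e^{-ihZ}-1+ihZ\|\le h^2\|Z\|^2/2$, we obtain

$$\mathbb E\|W-e^{-ihZ}\|\le\tfrac52h^2b^2 .$$

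Write $V=U_u(T)e^{-iDY}$ with $\|Y\|=1$. Equation (2) and the inequality $x\le(x^2+D^2)/(2D)$ give

$$D(u')\le\|DY-hZ\|+\frac\pi2\|W-e^{-ihZ}\|\le D\big(1-\eta\langle Y,Z\rangle+\eta^2R\big),$$

where

$$R=\frac{\|Z\|^2}2+\frac{\pi D}{2h^2}\|W-e^{-ihZ}\|,\qquad\mathbb ER\le13\sqrt N b^2 .$$

The variable $\langle Y,Z\rangle$ is a weighted sum of random signs. It is symmetric, its variance is at least $\gamma$, and its fourth moment is at most three times its squared variance. The Paley–Zygmund inequality gives $\Pr[\langle Y,Z\rangle\ge\sqrt\gamma/2]\ge3/32$. Markov's inequality gives $\Pr[R>416\sqrt Nb^2]\le1/32$. With $\nu=\eta\sqrt\gamma/4$, it follows that

$$\Pr[D(u')\le(1-\nu)D]\ge1/16. \tag{A4}$$

Now let $S_k=\sum_{j<k}D_j$ and $x=rT/(\eta\sqrt n)$, and let $\mathcal E$ be the event that $S_k\le x$ for all $k$. While $S_k\le x$, the first $k$ offspring lie within $r$ of $u_0$, so Eq. (A4) applies to $u_k$. Selection never increases $D$. Hence

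$$\mathbb E[D_k\mathbf 1_{S_k\le x}]\le(1-\nu/16)^kD_0,$$

which gives the second bound in Eq. (A3).

For the first bound, put $\alpha=\nu/(32D_0)$, $G_k=\exp[\alpha(S_k+32D_k/\nu)]$ and $z=\alpha D_k\le1/32$. While $S_k\le x$,

$$\mathbb E[G_{k+1}/G_k\mid\text{past}]\le e^z\Big(1-\frac{1-e^{-32z}}{16}\Big)\le e^z(1-z)\le1 .$$

Thus $G_k$, stopped when $S_k$ first exceeds $x$, is a positive supermartingale with $G_0=e$. The maximal inequality gives $\Pr[\text{not }\mathcal E]\le e^{1-\alpha x}$. ∎

### 3. Proof of Theorem 1(a)

If $T>T_c$, every gate can be realized at some duration $T'<T$. Begin with a regular pulse of duration $T-T'$ and complete it to $V$. The whole pulse is regular.

For arbitrary $T$, apply Sard's theorem to the map from $K$-bin pulses to gates. Its critical values, over all $K$, form a null set, and a noncritical pulse is regular. This proves the two claims about the hypothesis.

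Now let the regular pulse $w$ realize $V$, and take $\sigma=M_0+\|w\|_\infty+1$. With probability $(n\sigma)^{-nL}$, scrambling gives $\|\xi-\xi^*\|_\infty\le1/n$. In that case Eqs. (2), (3) and (A2) give $D_0=O(1/n)$. For a small fixed $r\le\sigma$ and all large $n$, Eq. (A2) also gives the hypothesis of Lemma 2 with $\gamma=\lambda_w/2$.

Since $\sqrt nD_0\to0$, we can fix $n$ so that the first bound in Eq. (A3) is at most $1/2$. The claim follows with $\wp=(n\sigma)^{-nL}/2$. ∎

### 4. Proof of Theorem 1(b)

Split $[0,T]$ into $\lfloor T\rfloor$ *windows* of equal length $\tau\in[1,2]$, each with $m$ cells. Let $\lambda_i$ be the quantity (A1) for window $i$ treated as a pulse by itself. Earlier windows only conjugate its operators $\bar B_{j\ell}$ by a common unitary, which is an isometry of $\mathfrak g$. Hence

$$\lambda(u)\ge\frac1{\lfloor T\rfloor}\sum_i\lambda_i . \tag{A5}$$

Consider one window. Take a regular pulse of unit duration and extend it by zero. By Eq. (A2), there is an $m$, independent of $\tau$ and $u_{\rm in}$, such that $\lambda_i>0$ for some $\xi\in\mathbb R^{mL}$. The determinant of the quadratic form in Eq. (A1) is real analytic in $\xi$ and not identically zero. Therefore $\lambda_i>0$ for almost every $\xi$, in particular almost surely in $[-\sigma,\sigma]^{mL}$.

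We claim that some $\gamma_0>0$ satisfies $\Pr[\lambda_i\ge4\gamma_0]\ge1/2$ for all $\tau$ and $u_{\rm in}$. Otherwise there is a sequence $(\tau_j,u_j)$ with $\Pr[\lambda_i<1/j]>1/2$. Rescale time to $[0,1]$. By the Arzelà–Ascoli theorem, a subsequence has $\tau_j$ convergent and $u_j$ convergent in $|\cdot|_*$ to a pulse bounded by $M_0$. By Eq. (3), $\lambda_i$ then converges for every $\xi$. The reverse Fatou lemma gives $\Pr[\lambda_i=0]\ge1/2$ for the limit, a contradiction.

The windows are scrambled independently. By Hoeffding's inequality [18], at least a quarter of them have $\lambda_i\ge4\gamma_0$, except with probability $e^{-\lfloor T\rfloor/8}$.

A further change of amplitude at most $r$ alters the propagator within a window by at most $2rb$. It alters $\bar B_{j\ell}$ by at most $4rb\|B_\ell\|$, and so alters the least singular value $\sqrt{\lambda_i}$ by at most $4rb^2$. By Eq. (A5), Lemma 2 applies with

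$$r=\min\{\sigma,\sqrt{\gamma_0}/(4b^2)\},\qquad\gamma=\gamma_0/4 .$$

Finally, $T/\sqrt n\ge\sqrt{T/m}$ and $D_0\le\pi\sqrt N$. For a small enough $c$, the two exceptional probabilities sum to at most $4e^{-c\sqrt T}$. ∎

## Appendix B: Qutrit traps

We prove Theorem 2. In the first three subsections, implied constants are independent of $T$.

### 1. Choice of target

By analytic perturbation theory [19], $A+aB$ has eigenvalues $E_j$ and orthonormal eigenvectors that are analytic near $a=0$. Let $B_{jk}$ denote matrix elements in this eigenbasis. Label the levels so that

$$\omega_1=E_3-E_1\to1,\qquad\omega_2=E_3-E_2\to1,\qquad\delta=\omega_2-\omega_1=\delta_0a+O(a^2),$$

with $\delta_0=2$ for $B^{(1)}$ and $\delta_0=\sqrt5$ for $B^{(2)}$. The limiting eigenvectors diagonalize the upper block of $B$, so $B_{12}=O(a)$.

We construct $P=\operatorname{diag}(p_1,p_2,p_3)\in\mathfrak g$ with

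$$\sum_jp_jB_{jj}=0,\qquad(p_1-p_3)|B_{13}|^2=1,\qquad(p_2-p_3)|B_{23}|^2=-1-\chi,\qquad\chi=O(a^2). \tag{B1}$$

For $B^{(1)}$, the diagonal tends to $(3,1,1)$, and $|B_{13}|^2$ and $|B_{23}|^2$ tend to $1/2$. We take $\chi=0$. The equations then have a unique solution because $\operatorname{Tr}B\ne0$, and $p\to(6,-14,-4)/5$.

For $B^{(2)}$, the eigenvectors to first order are

$$(1,-2a/\sqrt5,-a),\qquad(2a/\sqrt5,1,-2a),\qquad(a,2a,1).$$

Up to $O(a^2)$, and before the trace is removed, they give

$$(B_{jj})=(\sqrt5-2a,\ -8a,\ 3\sqrt5+10a),\qquad B_{13}=1-\frac{14a}{\sqrt5},\qquad B_{23}=2\Big(1-\frac{14a}{\sqrt5}\Big).$$

This diagonal is orthogonal to $(3,-2,-1)$. Hence $\operatorname{Tr}P=0$ and the first two equations of (B1) give $p=(3,-2,-1)/4+O(a^2)$. The third equation then holds with $\chi=O(a^2)$.

Set $U_*=e^{-iT(A+aB)}$ and $V=U_*e^{-i\Phi}$, where $\Phi=\operatorname{diag}(\phi_j)$ equals $\arcsin(P/5)$ for $f=3(1-\mathscr F)$ and $P/5$ for $f=D^2/2$. The limiting values of $p$ give the stated infidelities when $\kappa$ is small.

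### 2. Expansion of the cost

At the gate $U_*e^{-iX}$, with $X\in\mathfrak g$ small, the cost is

$$f(a)-\tfrac15\langle P,X\rangle+q(X)+O(\|X\|^3).$$

The quadratic form $q$ depends on the cost:

- For the fidelity with the phase counted, $q=\frac12\operatorname{Tr}(X^2\cos\Phi)$.
- For the fidelity with the phase ignored, $q=\frac12\min_{x\in\mathbb R}\operatorname{Tr}[(X-x)^2\cos\Phi]$.
- For $D^2/2$, second-order perturbation of the eigenphases gives $q=\frac12\sum_{j,k}g(\phi_j-\phi_k)|X_{jk}|^2$, where $g(x)=\frac x2\cot\frac x2$.

For small $\kappa$, all $\cos\phi_j$ and $g(\phi_j-\phi_k)$ exceed $0.8$. Hence $q(X)\ge0.4\|X\|^2$ in every case.

For the pulse $a+v$, the Magnus expansion gives $X=X_1+X_2+\cdots$, with

$$X_1=\int_0^Tv(t)B(t)\,dt,\qquad X_2=-\frac i2\iint_{s<t}v(t)v(s)[B(t),B(s)]\,ds\,dt$$

and $B(t)_{jk}=B_{jk}e^{i(E_j-E_k)t}$. By Eq. (B1), $\langle P,X_1\rangle=0$. The constant pulse is therefore critical, and the second-order term of the cost is

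$$f_2=q(X_1)-\tfrac15\langle P,X_2\rangle .$$

Define

$$y_\omega(t)=\int_0^te^{-i\omega(t-s)}v(s)\,ds,\qquad I(\omega)=\int_0^Tv\operatorname{Im}y_\omega\,dt,$$

and abbreviate $y_{\omega_j}$ to $y_j$. Then $(X_2)_{jj}=-\sum_k|B_{jk}|^2I(E_j-E_k)$, and $I$ is odd. With $\beta=(p_1-p_2)|B_{12}|^2=O(a^2)$, Eq. (B1) gives

$$-\langle P,X_2\rangle=I(\omega_2)-I(\omega_1)+\chi I(\omega_2)+\beta I(\delta). \tag{B2}$$

We also have

$$\|X_1\|^2=\theta(T)^2\sum_jB_{jj}^2+2|B_{13}y_1(T)|^2+2|B_{23}y_2(T)|^2+2|B_{12}y_\delta(T)|^2. \tag{B3}$$

### 3. Positivity of the second variation

Since $\dot y_\omega=-i\omega y_\omega+v$, differentiating $y_2\bar y_1$ and $y_\omega^2$ yields

$$I(\omega_2)-I(\omega_1)=\operatorname{Im}(y_2\bar y_1)(T)+\delta\int_0^T\operatorname{Re}(y_2\bar y_1)\,dt,$$

$$I(\omega)=\tfrac12\operatorname{Im}\big[y_\omega(T)^2\big]+\omega\int_0^T\operatorname{Re}\big[y_\omega^2\big]dt .$$

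Insert these identities into Eq. (B2). The boundary terms have total modulus at most

$$|y_1(T)y_2(T)|+\tfrac12|\chi|\,|y_2(T)|^2+\tfrac12|p_1-p_2|\,|B_{12}y_\delta(T)|^2 .$$

In the limit $a\to0$, both $2|B_{13}|^2$ and $2|B_{23}|^2$ are at least $1$, and $|p_1-p_2|\le4$. By Eq. (B3), the boundary terms are thus at most $\frac32\|X_1\|^2$ for small $\kappa$.

For the integrals, the difference $z=y_\omega-y_1$ obeys $\dot z=-i\omega z-i(\omega-\omega_1)y_1$ with $z(0)=0$. In $L^2(0,T)$ this implies

$$\|y_\omega-y_1\|_2\le|\omega-\omega_1|\,T\,\|y_1\|_2 .$$

In particular $\|y_2-y_1\|_2\le\delta T\|y_1\|_2$. Taking $\omega=\delta$ and $\omega=0$ shows that $\|y_\delta\|_2$ and $\|\theta\|_2$ are at most $2(1+T)\|y_1\|_2$. The integrals in Eq. (B2) therefore sum to at least

$$\big[\delta(1-\delta T)-|\chi|\omega_2(1+\delta T)^2-4|\beta|\delta(1+T)^2\big]\|y_1\|_2^2=\delta\,[1-O(\kappa)]\,\|y_1\|_2^2,$$

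because $a(1+T)=\kappa$. For one small $\kappa$ and all $T$, we conclude that

$$f_2\ge\tfrac1{10}\|X_1\|^2+\tfrac\delta{10}\|y_1\|_2^2\ge c(T)\,\mathcal N(v)^2,\qquad c(T)>0. \tag{B4}$$

### 4. The remainder

A positive Hessian alone does not give a local minimum in infinite dimensions, so we must bound the higher orders. Fix $T$ and use Goh's substitution [20], $U=e^{-i\theta(t)B}\tilde U$. It gives

$$i\frac{d\tilde U}{dt}=e^{i\theta B}(A+aB)e^{-i\theta B}\,\tilde U,$$

in which $v$ enters only through $\theta$.

Expand the Dyson series and $e^{-i\theta(T)B}$ in powers of $\theta$, for $|v|_*\le1$. The terms of degree one and two are $O(\mathcal N)$ and $O(\mathcal N^2)$. All higher terms together are

$$O\Big(\int_0^T|\theta|^3dt+\mathcal N^3\Big)=O(|v|_*\,\mathcal N^2).$$

The cost is smooth near $U_*$, and $\theta$ is linear in $v$. Therefore

$$f(a+v)-f(a)=f_2+O(|v|_*\,\mathcal N^2),\qquad f_2=O(\mathcal N^2).$$

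Together with Eq. (B4), this proves Eq. (5) for small $r_*$. ∎

## Appendix C: Greedy search and differential evolution

We prove Theorem 3. Put

$$\rho=\frac{r_*}{10},\qquad\Delta=\frac{c_1\rho^3}{3(M+1)},$$

$$\mathcal S=\{u:\ \|u\|_\infty\le M,\ |u-a|_*\le r_*,\ f(u)\le f(a)+\Delta\}.$$

For $u\in\mathcal S$, the area $\theta$ of $u-a$ starts at zero and has slope at most $M+1$ in modulus. Hence $\int\theta^2\ge|u-a|_*^3/[3(M+1)]$, and Eq. (5) implies

$$u\in\mathcal S\ \Longrightarrow\ |u-a|_*\le\rho. \tag{C1}$$

Conversely, Eq. (5) shows that an admissible pulse belongs to $\mathcal S$ if

$$|u-a|_*\le\rho':=\min\Big\{r_*,\sqrt{\Delta/[c_2(1+T)]}\Big\}.$$

We use the maximal form of Hoeffding's inequality [18]. For $K$ independent centered variables, each confined to an interval of length $l$, some partial sum exceeds $x$ in modulus with probability at most $2\exp[-2x^2/(Kl^2)]$.

Taking $l=2T/K$, an initial pulse lies outside $\mathcal S$ with probability at most $2\exp[-K\rho'^2/(2T^2)]$.

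*Greedy search.* By Eq. (C1), a step from $\mathcal S$ ends within $\rho+r_*/2<r_*$ of $a$. It respects the cap and does not increase $f$, so it ends in $\mathcal S$. By Eq. (5), $f\ge f(a)$ throughout the run. A union bound over the runs proves (i).

*Differential evolution.* Suppose the whole population lies in $\mathcal S$. Condition on the parent $x$, the donor, $\mu$ and $c_{\rm r}$. The trial $u$ has mean

$$\bar u=(1-c_{\rm r})\,x+c_{\rm r}\,[x_1+\mu(x_2-x_3)],$$

and Eq. (C1) gives $|\bar u-a|_*\le(1+2\mu)\rho\le r_*/2$.

The bins of $u-\bar u$ are independent and centered, and donor and parent differ by at most $6M$ in each bin. Taking $l=6MT/K$,

$$\Pr\big[\,|u-\bar u|_*>r_*/2\,\big]\le2\exp\Big(-\frac{Kr_*^2}{72M^2T^2}\Big).$$

Outside this event $|u-a|_*\le r_*$, so $f(u)\ge f(a)$. If such a trial is accepted, it is admissible and costs less than its parent, so the population remains in $\mathcal S$. A union bound over the $Q$ pulses proves (ii). ∎
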